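\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\title{Superintegrability of arbitrary order\\ in a Darboux space of type one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Darboux space of type one, three potentials are known to exhaust those with two extra integrals at most quadratic in the momenta. In this article the integrals may have any order, and no separation of variables is assumed. We prove that every real-analytic superintegrable potential lies either in one of three explicit separable families, all of whose members are superintegrable, or in one finite-dimensional class of rational potentials. In the last class we find a superintegrable system with integrals of orders four and six that does not separate in any coordinates. Whether that class contains other superintegrable systems is left open.
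\end{abstract}

\section{Introduction}

A Hamiltonian $H$ with two degrees of freedom is called superintegrable if it has two integrals $F,G$, polynomial in the momenta, such that $H,F,G$ are functionally independent. The order of an integral is its degree in the momenta. Koenigs \cite{Koenigs} found the surfaces of non-constant curvature whose free motion has this property with quadratic integrals. The first of them, the Darboux space $D_1$, has $ds^2=2u(du^2+dv^2)$. We write a Hamiltonian on it as
\begin{equation}\label{H}
H=\frac{p_u^2+p_v^2+W(u,v)}{4u}.
\end{equation}
Here $W$ and the coefficients of the integrals are real-analytic on a connected open set. Adding a multiple of $u$ to $W$ only shifts $H$ by a constant, and we do this freely.

Kalnins, Kress and Winternitz \cite{KKW} showed that the systems (\ref{H}) with two extra integrals of order at most two are
\begin{equation}\label{three}
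W=b_1(4u^2+v^2)+b_2+\frac{b_3}{v^2},\qquad W=a_1+a_2v+a_3(u^2+v^2),\qquad W=a .
\end{equation}
The second order theory was then completed for the other Darboux spaces and for all surfaces \cite{KKMW,KKM}; see also \cite{MZZ}. Work in higher order has mostly assumed a Killing vector \cite{MS,Valent} or separation of variables \cite{Gravel,MSW,MP}. The first nonseparable example in the Euclidean plane is due to Post and Winternitz \cite{PW}.

Our purpose is to remove the bound on the order in \cite{KKW} without making either assumption.

\begin{theorem}\label{main}
If (\ref{H}) is superintegrable, then $W$ has one of the following forms.
\begin{enumerate}
\item[(I)] $W=a(m^2r^2+n^2s^2)+bv+c$, where $a\ne0$, $m,n$ are positive integers, and $(r,s)$ is obtained from $(u,v)$ by a rotation.
\item[(II)] $W=au^2+U(v)$, where $a\neq0$ and
\[v-v_0=\sum_j r_j\sqrt{(U-e_j)/a},\qquad r_j\in\mathbb Q .\]
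\item[(III)] $W=U(v)$, where $U$ is constant or, for some polynomials $P_j$,
\[v=P_0(U)+\sum_{j\ge1}(U-e_j)^{-1/2}P_j\Bigl(\frac1{U-e_j}\Bigr).\]
\item[(IV)] $W=P(u,v)+b/(v-v_0)^2$, where $P$ is a polynomial of degree three or four.
\end{enumerate}
The sums are finite and the $e_j$ are distinct complex numbers. Conversely, away from branch points, every real $W$ of type (I), (II) or (III) is superintegrable.
\end{theorem}

\begin{theorem}\label{new}
For $a\ne0$ and any $b$, the system (\ref{H}) with
\begin{equation}\label{example}
W=a(v^2+4u^2)(v^2+16u^2)+\frac b{v^2}
\end{equation}
is superintegrable, with integrals of orders four and six. It has no integral of order at most two that is independent of $H$. Hence it is not separable.
\end{theorem}

The potentials (\ref{three}) lie in (I)--(III). One-dimensional potentials of the kinds in (II) and (III), and the construction of integrals from them, are known in flat space \cite{Thompson,Gravel,GKNN,GT,MSW}. They pass to $D_1$ by coupling constant metamorphosis \cite{HGDR}. What we add is the exclusion of everything outside (I)--(IV), and the system (\ref{example}), which appears to be new. We do not determine all superintegrable members of (IV).

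Section~\ref{s2} shows that $W$ is algebraic and sets up limiting arguments. Section~\ref{s3} studies the complex singularities of $W$ and shows that $W$ is a polynomial in $u$. Theorem~\ref{main} is proved in Section~\ref{s4}. Theorem~\ref{new} is proved in Section~\ref{s5}, which can be read on its own.

\section{On integrals polynomial in the momenta}\label{s2}

Until Section~\ref{s5}, $H$ is superintegrable and $W/u$ is not constant. Put
\[z=u+iv,\quad w=u-iv,\quad p=p_z,\quad q=p_w,\quad \lambda=z+w,\quad \Phi=-W/4 .\]
The level $H=2E$ is $pq=\Lambda$, where $\Lambda=E\lambda+\Phi$. The motion on it is the geodesic flow of $\Lambda\,dz\,dw$:
\[\dot z=q,\qquad \dot w=p,\qquad \dot p=\Lambda_z,\qquad \dot q=\Lambda_w .\]
In the coordinates $(z,w,p)$, with $w$ as time, the vector field is
\[D=\partial_w+\{\Lambda/p,\cdot\},\qquad \{f,g\}=f_zg_p-f_pg_z .\]
An integral of order at most $n$ restricts to $\sum_{k=-n}^na_kp^k$, with
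\begin{equation}\label{rec}
\partial_wa_{k-2}+\Lambda\,\partial_za_k+k\Lambda_za_k=0 .
\end{equation}
Thus $a_n=a(z)$ and $a_{-n}=b(w)\Lambda^n$ (compare \cite{Kol}).

For the free motion, $\Lambda=\lambda$, there are the integrals
\[K=p-q,\qquad \xi=\tfrac12p^2-w,\qquad \eta=\tfrac12q^2-z,\qquad \xi+\eta=\tfrac12K^2 .\]
In the coordinates $(K,\xi,p)$ the flow is $\partial_p$, and $z-w=2\xi-Kp$, $\lambda=p(p-K)$. The free geodesics with $K=0$ are the \emph{horizontal} lines $v={\rm const}$. The others are parabolas crossing $\lambda=0$ at two points. The lines $z={\rm const}$ and $w={\rm const}$ are called \emph{null}.

\begin{lemma}\label{alg}
(a) For each $E$, two integrals have non-zero bracket on $H=2E$. If $E$ is real, two integrals of some order $n\geq1$ have non-proportional coefficients $b(w)$.

(b) $W$ and the coefficients of all integrals are algebraic functions.
\end{lemma}

\begin{proof}
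(a) The space of integrals of order at most $n$ has dimension $d_n\ge cn^3$. Its restriction to $H=2E$ has dimension $d_n-d_{n-2}$, which exceeds $2n+1$ for some $n$. So in some order the pairs $(a,b)$ span at least three dimensions. Then two $a$'s or two $b$'s are non-proportional, and the corresponding bracket is non-zero. For real $E$, conjugation interchanges $a$ and $b$.

(b) First, every polynomial integral of the free motion is a polynomial in $K,\xi$. Those of bounded order form a finite-dimensional space stable under $\partial_\xi=\partial_z-\partial_w$. So each is a sum of terms $\xi^je^{\mu\xi}f(K)$, and for the top $j$ the function $e^{\mu\xi}f(K)$ is again a polynomial integral. At fixed $(z,w)$ the substitution $p\to-q$ preserves $K$ and multiplies this function by $e^{\mu(q^2-p^2)/2}$. Hence $\mu=0$ and $f$ is a polynomial, and we conclude by induction on $j$.

It follows that the leading forms of the integrals of $H$ have coefficients in $\C(z,w)$. The classical bound on Killing tensors gives $d_n=O(n^3)$, so any four integrals are algebraically dependent, as in \cite{Matveev}.

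In the rest of this proof brackets are canonical. Choose $F,G$ of definite parity, with $\{F,G\}\ne0$ and $\ord F+\ord G-\ord\{F,G\}$ minimal. The leading forms of $H,F,G$ are then independent. Otherwise a homogeneous relation of least degree between them, evaluated on $H,F,G$, could replace $F$ or $G$ and lower that number. This is Ziglin's argument \cite{Ziglin}.

Let $L$ be the field of meromorphic germs in $z,w$. For derivations $\delta_i$ of $L[p,q]$ put
\[\Omega(\delta_1,\delta_2,\delta_3)=\det(\delta_iH,\delta_iF,\delta_iG)/\{F,G\}.\]
By the chain rule, $F,G$ may be replaced here by any two rational functions of integrals with non-zero bracket. We claim that $\Omega$ is a polynomial in $p,q$.

Let $\pi$ be a prime factor of $\{F,G\}$ and $\nu$ its valuation. If $\pi=H-{\rm const}$, then $\Omega$ has no pole along $\pi=0$, by (a). Otherwise take a smooth projective model of the field $\C(H,F,G,\{F,G\})$ over $\C(H)$. If the centre of $\nu$ is a closed point with parameters $x,y$, then $\nu\{x,y\}\ge0$, and blowing up the point lowers this number. So we may assume that the centre is a curve. Let $x$ be its uniformizer, and let $y$ have residue transcendental over $\C(H)$.

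On the invariant hypersurface $\pi=0$, $H$ is transcendental over $L$. Otherwise it would be a non-constant function $h(z,w)$ with $qh_z+ph_w=0$. This forces $\pi=p$ or $q$, and then the real function $W/u$ would depend on only one of $z,w$. So $y$ is algebraic over $L(H)$ on $\pi=0$. It is not a function of $H$ alone there, since its minimal polynomial would then have coefficients in $\C(H)$. Hence $\{\pi,y\}\not\equiv0$ on $\pi=0$, and $\nu\{x,y\}=\nu(x)-1$. This number is a multiple of $\nu(x)$, so it is zero. Using $x,y$ in place of $F,G$ proves the claim.

Now let $\delta$ be a derivation of $L$ vanishing on $\C(z,w)$. It lowers the orders of $H,F,G$ by at least two. So $\Omega(\delta,\partial_p,\partial_q)$ has negative degree and vanishes, and $\delta$ acts on $H,F,G$ as $\alpha\partial_p+\beta\partial_q$ for some rational $\alpha,\beta$. The polynomials $\Omega(\delta,\partial_z,\partial_p)$ and $\Omega(\delta,\partial_w,\partial_p)$ have degree at most zero. They are non-zero constant multiples of $\beta p/\lambda$ and $\beta q/\lambda$. Thus $\beta=0$, and likewise $\alpha=0$. So every such $\delta$ kills all the integrals, which proves (b).
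\end{proof}

From now on all functions are algebraic functions on $\C^2$. Their branches have Puiseux expansions along curves.

\begin{lemma}\label{lead}
Let $E$ be real and outside a certain finite set. Then all branches of $b(w)$ are finite for finite $w$ and are $O(w^n)$ at infinity. If a branch of $\Phi$ has order $\le-1$ along $w=w_0$, the corresponding branch of $b$ is $O((w-w_0)^n)$.
\end{lemma}

\begin{proof}
Choose $E$ so that every branch of $\Lambda$ has order $\alpha\le0$ along every line $w=w_0$ and grows at least like $w$ at infinity. By (\ref{rec}),
\[\ord a_{k-2}\ge\min(0,\ord a_k+\alpha+1).\]
Starting from $a_n=a(z)$, this gives $\ord b\ge n\min(-\alpha,1)$. The same recursion at infinity gives $a_{-n}=O((w\Lambda)^n)$.
\end{proof}

Call an algebraic vector field in $N$ variables \emph{algebraically integrable} if it has $N-1$ independent algebraic integrals. Its generic orbits are then algebraic curves. A \emph{scaling} is a substitution $x_i\to x_i^0+\epsilon^{c_i}x_i$, with rational $c_i$, in algebraic coordinates; $E$ may be one of these. Up to a power of $\epsilon$ it gives $D=D_0+\sum_{j>0}\epsilon^jD_j$.

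\begin{lemma}\label{limit}
Let $D$ be algebraically integrable.

(a) The limit $D_0$ is algebraically integrable. Each of its algebraic integrals $f$ is the leading term of a formal integral of $D$ with algebraic coefficients.

(b) Let $D'$ be $D_0$, or another algebraically integrable field, agreeing with $D$ below order $\epsilon^j$. Then $(D_j-D_j')f$ has an algebraic primitive along $D_0$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be an algebra of integrals of transcendence degree $N-1$. Functions whose leading terms are algebraically independent over those of $\mathcal A$ are algebraically independent over $\mathcal A$. Applied to the coordinates, this gives $N-1$ elements of $\mathcal A$ with independent leading terms. Any $f$ is an algebraic function of these leading terms. The same function of the normalized elements is a formal integral. For (b), choose inductively formal integrals of $D$ and $D'$ that agree below order $\epsilon^j$, and subtract the equations of order $\epsilon^j$.
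\end{proof}

Suppose two such metrics tend to $\Lambda_0$ and first differ by $\epsilon^j\Psi$. Then (b) says that $\Psi$ has \emph{constant periods}: the integrals $\oint\Psi\,dt$ over cycles on the geodesics of $\Lambda_0$ do not change when the geodesic moves. This is the familiar Poincar\'e--Melnikov condition. In particular, letting $E\to\infty$, we see that $\Phi$ has constant periods for the free motion.

We use two facts about Euler's integral with rational $A,B$.
\begin{itemize}
\item[(E1)] If $B\notin\Z$ and $s^{A-1}(1-s)^{B-1}ds$ has an algebraic primitive, then $A\in\Z_{>0}$ or $A+B\in\Z_{\le0}$. Indeed, for $A\notin\Z$ its Pochhammer period is a non-zero multiple of $1/\Gamma(A+B)$, and for $A\in\Z_{\le0}$ it has a residue.
\item[(E2)] Let $A,B>0$ be non-integers. For the metric $dz\,dw$, the function $z^{A-1}w^{B-1}$ has constant periods only if $A=B=\frac12$. Indeed, on the line with intercepts $z_*,w_*$ its period is a non-zero multiple of $z_*^{A-1/2}w_*^{B-1/2}$.
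\end{itemize}
By (E1), $\int dy/\sqrt{y^\alpha-1}$ with $\alpha\ne0$ is algebraic only if
\begin{equation}\label{adm}
\alpha=\frac1{n+1}\quad\text{or}\quad\alpha=-\frac2{2n+1},\qquad n=0,1,2,\dots
\end{equation}
(see \cite{GT}). Call these exponents \emph{admissible}. If an algebraically integrable metric has order $\alpha\neq0$ along a non-null curve, it has the limit $y^\alpha(dx^2+dy^2)$. So $\alpha$ is admissible.

\section{The free particle and the singularities of the potential}\label{s3}

In this section ``geodesic'' means free geodesic, and ``singular'' means having a pole or being ramified.

\begin{lemma}\label{curves}
If a branch of $\Phi$ is singular along a non-null curve, that curve is a geodesic. If the branch has a pole there, the curve is a horizontal line $v=v_0$ and the leading exponent is $\alpha=-2/(2n+1)$. Moreover $(2n+1)\beta$ is then an even integer for every power $(v-v_0)^\beta$ that occurs.
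\end{lemma}

\begin{proof}
Suppose the curve is not a geodesic. Let $\beta$ be the lowest exponent outside $\Z_{\ge0}$ in the expansion of $\Phi$. On a nearly tangent geodesic the equation of the curve has the form $t^2-\delta$. (For $\lambda=0$, take $K$ small.) The small periods have leading terms $\delta^{\beta+1/2}\oint(t^2-1)^\beta dt$. These are constant only if $\beta$ is a negative half-integer. Then $\beta$ is the order of $\Lambda$ and is not admissible, a contradiction.

Now suppose there is a pole. Take algebraic conformal coordinates in which the curve is $y=0$, and write the metric coefficient as $\sum c_\beta(x)y^\beta$. Its leading exponent is $\alpha=-2/(2n+1)$. The reflected metric $\sum c_\beta e^{i\pi(2n+1)\beta}y^\beta$ is also algebraically integrable and has the same leading term.

If the two differ, the lowest power $y^\beta$ in the difference has constant periods for $y^\alpha(dx^2+dy^2)$. With $s=y^\alpha/p_x^2$, the form $y^\beta dt$ is proportional to
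\[p_x^{2A-1}s^{A-1}(1-s)^{-1/2}ds,\qquad A=\frac{\beta+1}\alpha<\frac12 .\]
By (E1), $2A$ is an odd integer. So $(2n+1)\beta$ is even, and this power cancels in the difference after all.

The two metrics therefore agree for generic $E$, and the reflection is an isometry of $D_1$. It preserves the curvature, and hence $u$. So the curve is horizontal.
\end{proof}

Let $\M$ be the Galois closure of $\C(z,w,\Phi)$ over $\C(z,w)$. It is branched only along geodesics and null lines. A \emph{family} is an irreducible curve $\Gamma$ in the $(K,\xi)$-plane, or the surface it defines in phase space. The families $K=0$, $\xi={\rm const}$ and $\eta={\rm const}$ are called \emph{exceptional}.

\begin{lemma}\label{theta}
Let $f\in\M(p)$ have trace zero over $\C(z,w,p)$, constant periods $\oint f\,dp$, and no poles along non-exceptional families. There is a unique closed form
\[\theta_f=f\,dp+N_1\,dK+N_2\,d\xi\]
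with coefficients of trace zero in $\M(p)$. It has no poles along non-exceptional families. Along a divisor that is not a family, it is singular only where $f$ is.
\end{lemma}

\begin{proof}
We first show that a generic geodesic, and a generic member of any non-exceptional family $\Gamma$, has irreducible preimage in the cover $\M$.

Two distinct geodesics, or a geodesic and a null line, can be tangent only on $\lambda=0$. The geodesics through a point of $\lambda=0$ form exceptional families. An intersection of two parabolas escapes to infinity only if they have the same $K^2$. So the branch points on a generic member of $\Gamma$ neither collide nor escape, unless $\Gamma$ is $K=c\ne0$ or the pencil through a point $(z_0,w_0)$ with $\lambda_0=z_0+w_0\ne0$. It is therefore enough to treat these two cases and the generic geodesic.

Let $k$ be $\C(\Gamma)$, or $\C(K,\xi)$ for the generic geodesic. We check that $k(p)\cap\M=\C(z,w)$. For the generic geodesic this is clear. For $K=c$, the field $k(p)$ is generated by $\sqrt{c^2+4\lambda}$, whose branch line is not a geodesic. For the pencil it is generated by the time $t$ measured from $(z_0,w_0)$, and
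\[t^4-2(\lambda+\lambda_0)t^2+4(z-z_0)(w-w_0)=0 .\]
The constant term is not a square. So every non-trivial subextension contains $\sqrt{(z-z_0-w+w_0)^2+4\lambda_0\lambda}$. Its branch curve is a parabola tangent to $\lambda=0$, which is not a geodesic.

Consequently the monodromy group of the generic member is normal in the Galois group of $\M$. That member crosses each branch parabola and each null branch line transversally at a moving point. So the quotient cover is branched only along horizontal lines, and is pulled back from the $v$-line. A geodesic with $K\ne0$ maps isomorphically to the $v$-line, so the quotient is trivial. This proves irreducibility.

In particular the constants of $\partial_p$ in $\M(p)$ are $\C(K,\xi)$. The periods of $f_K\,dp$ and $f_\xi\,dp$ vanish, so these forms have unique primitives $N_1,N_2$ of trace zero. The function $\partial_\xi N_1-\partial_KN_2$ is a constant of trace zero, so $\theta_f$ is closed. Along a non-exceptional $\Gamma$, a leading polar coefficient of $N_i$ is killed by $\partial_p$. It therefore lies in $\C(\Gamma)$, and having trace zero it vanishes. The last assertion holds because $\partial_p$ is transversal to any other divisor.
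\end{proof}

A bar over a field will denote algebraic closure.

\begin{lemma}\label{split}
We have $\Phi=R+\Phi_h+\Phi_1+\Phi_2$, where
\[R\in\C(z,w),\quad \Phi_h\in\overline{\C(v)}(\sqrt\lambda),\quad \Phi_1\in\overline{\C(z)}[w],\quad \Phi_2\in\overline{\C(w)}[z].\]
\end{lemma}

\begin{proof}
\emph{Step 1: residues.} Let $U$ be a linear combination of conjugates of $\Phi$ with trace zero. Locally write $\theta_U=dI$, in the coordinates $(z,w,p)$. By uniqueness $\theta_U$ is odd in $p$, and
\[\lambda I_z/p+pI_w+I_p=U .\]
Expand $I=\sum h_kp^k$ at $p=\infty$, with $k$ odd. The positive powers give $\partial_wh_{k-2}=-\lambda\partial_zh_k-kh_k$ for $k\ge3$, so $h_1\in\overline{\C(z)}[w]$. The constant term gives
\[U=\partial_z(\lambda h_1)+\sum_{p\ne\infty}\Res I_w\,dp .\]
By symmetry the residue at $p=0$ lies in $\overline{\C(w)}[z]$. The other poles lie on exceptional families. There the principal part of $I$ is an integral of the free motion, and any logarithm has a constant coefficient. The family $K=0$ contributes an element $U_h\in\overline{\C(v)}(\sqrt\lambda)$.

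Let $\Gamma$ be the family $\kappa:=\xi+w_0=0$. Its poles are $p=\pm\rho$, where $\rho^2=2(w-w_0)$, and they contribute equally. Let the principal part at $p=\rho$ be $c\log\kappa+\sum_{n\ge1}f_n(K)\kappa^{-n}$, with $f_n$ algebraic. Put $y=\rho-\lambda/\rho$, the value of $K$ at this pole. The contribution of $\Gamma$ is
\begin{equation}\label{UG}
U_\Gamma=-\frac{2c}\rho+2\partial_w\Res_{p=\rho}\sum_nf_n(K)\kappa^{-n}dp=\sum_{m\ge1}\rho^{-m}\varphi_m(y).
\end{equation}
Here $\rho_w=1/\rho$ and $y_w=1/\rho-y/\rho^2$. Hence
\begin{equation}\label{tri}
\varphi_{n+1}=\frac{2^n}{(n-1)!}f_n^{(n)}+\sum_{i\le j<n}(\text{polynomial in }y)\,f_j^{(i)} .
\end{equation}
The families $\eta={\rm const}$ are treated symmetrically, since at their poles $\Res I_w\,dp=\Res I_z|_q\,dq$.

\emph{Step 2: each $yf_n(y)$ is finite for finite $y$.} We may take $U$ in an irreducible Galois module. Each of the parts above depends equivariantly on $U$. So all non-zero parts have the same branch curves as $U$.

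Suppose $U_\Gamma\ne0$. We claim that it has no pole along the parabolas of $\Gamma$, and at most a double pole along the horizontal line $y=0$. This follows from Lemma~\ref{curves} unless $U_h\ne0$ or $U_{\Gamma'}\ne0$ for some family $\Gamma'$ of the form $\eta={\rm const}$. No other part can be singular along a member of $\Gamma$.

In the remaining case the only branch curve of $U$ is the single geodesic $\gamma$ common to the two families. If $d=0$ is its equation, then $U$ and all its parts are $d^\alpha$ times rational functions, with $\alpha\notin\Z$. The curve $\gamma$ is not horizontal. For then $d$ would be a multiple of $y\rho$, whereas (\ref{UG}) is rational in $\rho$ at fixed $y$.

So $\gamma$ is a parabola $y=y_1$. We must exclude a cancellation of poles along it between $U_\Gamma$ and $U_{\Gamma'}$. Let $p,q$ be the momenta along $\gamma$ and $\tau=q^2/p^2$. The most singular part of the $n$th term of (\ref{UG}) is a constant times
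\[f_n^{(n)}(y)\,\frac q{p^3}\Bigl(\frac{p+q}{p^2}\Bigr)^{n-1},\qquad\text{where}\quad\frac{p+q}{p^2}=\frac{1-\tau}{y_1}.\]
So the leading term of $U_\Gamma$ is $(y-y_1)^\beta qp^{-3}Q(\tau)$, with a polynomial $Q\ne0$ and $\beta\notin\Z$. In the same way that of $U_{\Gamma'}$ is $(y'-y_1')^\beta pq^{-3}Q_1(1/\tau)$. Along $\gamma$ we have $(y'-y_1')/(y-y_1)=-1/\tau$. A cancellation would make $\tau^\beta$ rational, which is false. The claim follows.

Thus every $\varphi_m$ is finite for $y\ne0$ and is $O(y^{-2})$ at $y=0$. Induction in (\ref{tri}) completes Step 2.

\emph{Step 3: each $yf_n(y)$ is a polynomial.} Now let $U$ be $\Phi$ minus the mean of its conjugates. Suppose some $yf_n$ is not a polynomial. By Step 2, two of its branches at $y=\infty$ have unbounded difference.

Fix any place over $w=w_0$; there $y\to\infty$. The automorphisms fixing $\overline{\C(w)}(z)=\overline{\C(w)}(y)$ permute the branches of $f_n$ transitively. So for two of them, $g$ and $g'$, the difference $gf_n-g'f_n$ contains a power $y^\beta$ with $\beta>-1$.

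In (\ref{UG}) a term $K^\beta\kappa^{-n}$ is bounded as $\rho\to0$ if $\beta$ is a negative odd integer. Otherwise, since $K\sim-\lambda/p$, it is asymptotic to a non-zero multiple of
\[(\beta+1)(\beta+3)\cdots(\beta+2n-1)\,\lambda^\beta\rho^{-\beta-2n-1}.\]
Among these terms, those with $\beta+2n$ maximal have different powers of $\lambda$ and cannot cancel. All other parts of $\Phi$ are bounded along $w=w_0$ or fixed by $g,g'$. So one of $g\Phi,g'\Phi$ has order below $-1$.

Since $g$ and $g'$ fix $b(w)$, Lemma~\ref{lead} shows that every branch of $b$ is $O((w-w_0)^n)$, where $n$ is now the order of the integral. Then $b/(w-w_0)^n$ is bounded everywhere, hence constant. This contradicts Lemma~\ref{alg}(a).

Finally, the terms $1/K$ in the $f_n$ contribute a rational function to (\ref{UG}), and the polynomial terms contribute an element of $\C(\rho)[z]$.
\end{proof}

\begin{lemma}\label{null}
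No branch of $\Phi$ is singular along a null line.
\end{lemma}

\begin{proof}
\emph{Step 1: a second order condition.} Suppose first that some branch is ramified along $z=z_0$ and has order $>-1$ there. Since $\Phi$ is real, the conjugate statement holds along $w=w_0=\bar z_0$. The Galois group acts independently on $\overline{\C(z)}$ and $\overline{\C(w)}$. By Lemma~\ref{split} we may therefore assume that both occur on one branch near $(z_0,w_0)$.

Let $\sigma,\bar\sigma$ be the monodromies around the two lines, and put $\Psi_1=\sigma\Phi-\Phi$, $\Psi_2=\bar\sigma\Phi-\Phi$. Then $\sigma\bar\sigma\Phi=\Phi+\Psi_1+\Psi_2$. The function $\Psi_1$ is a polynomial in $w$ and contains only fractional powers of $z-z_0$, with exponents $>-1$. The monomials of $\Psi_2$ are the mirror images of those of $\Psi_1$. Write $\theta_{\Psi_j}=dI_j$.

Let $f$ be $K$ or $\xi$. By Lemma~\ref{limit} the metric $\lambda+\epsilon\Phi$ has a formal integral $f+\epsilon N+\cdots$, so $\{\Phi/p,N\}\,dw$ is exact on geodesics. We may take $N=N_0-\{I,f\}$, with $N_0$ Galois invariant and $dI=\theta_U$ for the trace-free part $U$ of $\Phi$. Applying $\sigma\bar\sigma-\sigma-\bar\sigma+1$ shows that
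\[\bigl(\{\Psi_1/p,\{I_2,f\}\}+\{\Psi_2/p,\{I_1,f\}\}\bigr)\,dw\]
is exact. Integrate the second term by parts, using $D_0I_j=\Psi_j/p$, and apply the Jacobi identity. We find that $\{X,f\}\,dw$ is exact, where $X=\{\Psi_1/p,I_2\}$. So $X\,dw$ has constant periods.

\emph{Step 2: computing a period.} Move the origin to $(z_0,w_0)$ and put $\lambda_0=z_0+w_0$. The sum of the images of $\theta_{\Psi_2}$ under the powers of $\bar\sigma$ is zero. So $I_2$ contains only fractional powers of $w$, and is the integral of $\Psi_2\,dw/p$ taken from the line $w=0$.

Let $\Pi$ be the period of $X\,dw$ over the Pochhammer contour around the points where a nearby geodesic meets the two lines. Let its intercepts tend to zero, that in $z$ much faster than that in $w$. The metric becomes $dz\,dy$, where $y=\lambda_0w$ if $\lambda_0\ne0$ and $y=w^2/2$ if $\lambda_0=0$. Up to constants, $\Psi_j\,dw$ becomes $V_j\,dy$, with
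\[V_1=z^ay^b,\qquad V_2=z^cy^d,\qquad a,d>-1,\quad a\notin\Z,\quad c\in\Z_{\ge0}.\]
Either $b\ge0$, or $\lambda_0=0$ and $b=-\frac12$. In the latter case $c=0$ by the mirror symmetry, and $a=-\frac12$ by (E2).

Normalize the line to $z=1-y$, and let $\int$ denote integration along it from $y=0$. Put $S=\int\bigl(V_2+2(y-y')V_{2,z}\bigr)dy'$. Then $X$ is proportional to $V_1\int V_{2,z}-V_{1,z}S$. Since $V_{1,z}=V_{1,y}-dV_1/dy$, integration by parts turns this into the negative of
\begin{equation}\label{pos}
V_1V_2+V_1\!\int\! V_{2,z}+V_{1,y}S .
\end{equation}
For $b\ge0$ this function is positive and integrable on $0<y<1$. For $b=-\frac12$ its regularized integral is $\Gamma(\frac12)\Gamma(d+\frac32)/\Gamma(d+2)\ne0$. Its exponents in $z$ and $w$ are not integers, so its Pochhammer period is non-zero. By homogeneity, in terms of the intercepts,
\[\Pi\sim C\,z_*^{a+c+1/2}y_*^{b+d+1/2},\qquad C\ne0 .\]

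If $\lambda_0=0$, then $2b\in\Z$ and $2d\notin\Z$, so $\Pi$ is not constant. This is a contradiction.

If $\lambda_0\ne0$, apply Lemma~\ref{theta} to $pX$. It has trace zero because $\Psi_1$ sums to zero under $\sigma$ while $dI_2$ is $\sigma$-invariant. For generic $p$, none of the polar families of $\theta_{pX}$ passes through $(0,0,p)$. Near that point $\theta_{pX}$ is then a closed holomorphic form on a finite cover of the complement of $zw=0$. That complement has abelian fundamental group, so the Pochhammer contour is contractible in it. Hence $\Pi=0$, again a contradiction.

\emph{Step 3.} Along a null line, every branch of $\Phi$ is therefore holomorphic or of order $\le-1$. Take non-proportional $b_1(w),b_2(w)$ from Lemma~\ref{alg}(a), with $E$ as in Lemma~\ref{lead}. Consider the compact Riemann surface generated by $w,b_1,b_2$ and the coefficients of $\Phi_2$.

At a point where $\Phi$ is holomorphic so are the integrals, because the flow is transversal to $w={\rm const}$. There $w$ is a local coordinate and $b_i\partial_w^n$ is regular. At all other points, including those over $w=\infty$, Lemma~\ref{lead} shows that $b_i\partial_w^n$ vanishes to order at least $n$ in a local coordinate. A singular null line would give at least two such points. The $b_i$ would then be sections of a line bundle of degree $\le0$, hence proportional. The lines $z={\rm const}$ follow by conjugation.
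\end{proof}

By Lemmas~\ref{curves}, \ref{split} and \ref{null}, $W$ is singular only along horizontal lines. For generic $v$ it is an entire algebraic function of $u$. Hence
\begin{equation}\label{form}
W=g(u)+\sum_{j=0}^ku^jb_j(v),
\end{equation}
with $g$ a polynomial and the $b_j$ algebraic. We take $k$ minimal, so that $b_k$ is non-constant if $k\ge1$, and we put $m=\deg g$.

\section{Superintegrable systems for the Darboux space of type one}\label{s4}

We now normalize time so that
\begin{equation}\label{uv}
\dot u=p_u,\qquad \dot v=p_v,\qquad \dot p_u=2H-\tfrac12W_u,\qquad \dot p_v=-\tfrac12W_v .
\end{equation}
Two model problems will be needed.

\begin{lemma}\label{EF}
For $k\ge1$, $c\ne0$ and rational $\mu\ne0,1$, the equation $\ddot v=ct^{2k}v^{\mu-1}$ is not algebraically integrable.
\end{lemma}

\begin{proof}
Freezing $t$ by a scaling gives $\ddot v={\rm const}\cdot v^{\mu-1}$. So $\mu$ is admissible, and $\mu=-2$ or $-\frac23\le\mu\le\frac12$.

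Unless $(k,\mu)=(1,-2)$, there is a solution $v=c't^\beta$ with $\beta=(2k+2)/(2-\mu)>1$. Its variational equation
\[\ddot\zeta=(\mu-1)\beta(\beta-1)t^{-2}\zeta\]
is a scaling limit. For $-\frac23\le\mu\le\frac12$ we have
\[4(1-\mu)\beta(\beta-1)\ge\frac{16(1-\mu)(2+\mu)}{(2-\mu)^2}>1,\]
and for $\mu=-2$, $k\ge2$ the left side is at least $9$. So the exponents are not real, and the solutions are not algebraic.

In the remaining case, compare with $\ddot v=0$ for large $v$. Lemma~\ref{limit}(b) with $f=\dot v$ would make $t^2(At+B)^{-3}dt$ exact, but this form has a residue.
\end{proof}

\begin{lemma}\label{degree}
Suppose that the part of highest degree of $W$ in $(u,v)$ is a real homogeneous polynomial of degree $d$. Then $d\le4$.
\end{lemma}

\begin{proof}
Suppose $d\ge5$, and let $\Phi_d$ be the top part of $\Phi$. By scaling, the metrics $\Phi_d$ and $\Phi_d+E\lambda$ are algebraically integrable, and $\Phi_d$ has a non-constant integral polynomial in the momenta. Let $(zw)^l$ be the highest power of $zw$ dividing $\Phi_d$.

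If $l\ge1$, compare the two metrics for large $z$ and small $E$. The limit $z^{d-l}w^l\,dz\,dw$ is flat. In its flat coordinates the perturbation $z\,dz\,dw$ has $A=2/(d-l+1)$ and $B=1/(l+1)$. Then (E2) forces $d=4$.

Let $l=0$. The linear factors of $\Phi_d$ are non-null, and they are simple by (\ref{adm}). On geodesics of $\Phi_d$ the periods of $\lambda\,dt$ are constant and homogeneous of degree $2-d/2\ne0$. So they vanish. We show that $\lambda\,dt$ is holomorphic on the compact Riemann surface of a generic geodesic, which is a contradiction.

No divisor of $pq=\Phi_d$ lying over a plane curve is invariant. So our integral is a polynomial in $z,w,p,q$, and the generic geodesic avoids the origin, which is the only equilibrium. Where $z,w$ are finite so are $p,q$, because $p\,dp=\partial_z\Phi_d\,dw$ and $q\,dq=\partial_w\Phi_d\,dz$. Hence $dt$ is regular there.

Now consider a place where $r=\max(|z|,|w|)\to\infty$. Suppose a linear factor $\ell$ is $o(r)$. Then $|\ddot\ell|\asymp r^{d-1}$ and $|\dot z|^2\asymp|\ell|r^{d-1}$. The second estimate gives $\ddot\ell=O(|\ell|^2r^{d-3})$, which contradicts the first. So $|\Phi_d|\asymp r^d$. Since $dt^2=dz\,dw/\Phi_d$, we get $\lambda\,dt=O(r^{2-d/2})\,dr/r$, which is holomorphic.
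\end{proof}

We now prove Theorem~\ref{main}. Let $u\to\infty$ in (\ref{form}) with $v$ fixed, scaling $E$ and $p_v$ accordingly. If $m>k+2$, a limit of (\ref{uv}) is
\[\dot u^2=Eu-\gamma u^m,\qquad \ddot v=0,\qquad\gamma\ne0 .\]
Then $v$ is an Abelian integral of the first kind and is not algebraic. So $m\le k+2$. For $k\ge1$ the limit is, up to constant factors,
\begin{equation}\label{S}
\dot u^2=Eu-\gamma u^{k+2},\qquad \ddot v=u^kb_k'(v),
\end{equation}
where $\gamma\ne0$ exactly when $m=k+2$.

\begin{enumerate}
\item\emph{The case $k\ge1$.}

At a finite place, translated to $v=0$, let $v^\mu$ be the leading non-constant term of $b_k$. If $\mu<2$, let $v\to0$ and $E\to\infty$ in (\ref{S}). Then $u$ becomes a multiple of $t^2$, and Lemma~\ref{EF} gives $\mu=1$. If $\gamma=0$ the same conclusion holds for every $\mu$. Similarly, letting $v\to\infty$ shows that $b_k=O(v^2)$ at infinity.

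\emph{If $\mu=1$, then $W$ is regular at that place.} It has no pole, since Lemma~\ref{curves} would forbid the power $v^1$. Suppose it is ramified. Among its fractional terms $u^jv^\beta$, take $j$ maximal and then $\beta>0$ minimal. Scale
\[u=\epsilon^{-N}(1+\epsilon u'),\qquad v=\epsilon^2v',\qquad E\asymp u^{k+1},\]
with $N$ large. In the limit $u'$ moves uniformly and $v'$ has constant non-zero acceleration. Compare $W$ with its continuation around $v=0$, using Lemma~\ref{limit}(b) with $f=\dot v'-{\rm const}\cdot u'$. It follows that $s^{\beta-1}(1-s)^{-1/2}ds$ is exact, contrary to (E1).

Thus $b_k''$ is bounded at all places, and $b_k$ is a polynomial of degree one or two. There are two possibilities:
\begin{itemize}
\item $W$ is a polynomial.
\item After a real translation of $v$, we have $b_k=cv^2+c'$ and $m=k+2$, and $W$ is singular exactly along $v=0$.
\end{itemize}
In the first case Lemma~\ref{degree} gives $\deg W\le4$. So $W$ is of type (IV) or is quadratic.

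In the second case $W$ is a finite sum of terms $u^jv^\beta$, and $j<k$ in the singular terms. If its total degree exceeded $k+2$, its top part would have order greater than $2$ along $v=0$, contrary to (\ref{adm}). So the top part is a real polynomial of degree $k+2$, and $k\le2$ by Lemma~\ref{degree}.

If $W$ has a pole, the coefficient of the leading pole is independent of $u$. To see this, let $v\to0$ and $E\to\infty$, then let $u\to\infty$, and apply Lemma~\ref{EF}.

\emph{There are no fractional terms.} Suppose $u^jv^\beta$ is one with $j$ maximal; then $\beta>-2$. The second equation in (\ref{S}) is now linear, and its solutions are algebraic in $u$. Compare $W$ with its continuation around $v=0$ in the limit (\ref{S}), taking for $f$ the Wronskian with a solution $y$. Replacing $y$ by its constant multiples separates the powers. We find that $u^jy^\beta dt$ is exact for every solution $y$.

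Take a generic basis $y_1,y_2$ of solutions and put $\tau=y_2/y_1$. Then
\[\phi\,(\tau-c)^\beta d\tau,\qquad \phi=u^jy_1^{\beta+2},\]
is exact for all $c$. The function $\phi$ vanishes at the zeros of $y_1$, so it has a pole, necessarily over $u=\infty$. There $u\asymp t^{-2/k}$, and the exponents of the linear equation satisfy $r_1>r_2$ and $r_1+r_2=1$. So $\phi\asymp(\tau-\tau_0)^e$, where
\[e=\frac{r_2(\beta+2)-2j/k}{r_1-r_2}<0 .\]
Letting $c\to\tau_0$ and using (E1) gives $e\le-\beta-2$. That is, $r_1(\beta+2)\le2j/k\le1$. Since $r_1>\frac12$, we get $j=1$ and $\beta<0$. By Lemma~\ref{curves} a negative exponent must be the leading one. Its coefficient then depends on $u$, a contradiction.

By Lemma~\ref{curves} the only singular term left is $b/v^2$. So $W$ is of type (IV).

It remains to treat a quadratic $W$ containing the term $uv$. In principal axes $r,s$ the equations (\ref{uv}) decouple into linear equations with constant forcing. If one eigenvalue of the Hessian is zero, one coordinate is polynomial in $t$ and the other exponential, so the orbits are not algebraic. Otherwise they are algebraic exactly when the frequencies are commensurable. This is type (I).

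\item\emph{The case $k=0$.}

Here $W=au^2+U(v)$, the function $h=p_v^2+U$ is an integral, and $\ddot u=2H-au$. Along an orbit, $t$ must be algebraic if $a=0$, and $e^{i\sqrt a\,t}$ must be algebraic if $a\ne0$. For constant $U$ this requires $a=0$.

Otherwise regard $v$ as an algebraic function of $U$. The periods of $dt=dv/\sqrt{h-U}$ are independent of $h$. At a finite place $U=e$, a term $(U-e)^\beta$ of $v$ contributes periods proportional to $(h-e)^{\beta-1/2}$. By (E1), only
\[\beta=0,1,2,\dots\qquad\text{and}\qquad\beta=\tfrac12,-\tfrac12,-\tfrac32,\dots\]
can occur. So each local monodromy changes $v$ by a function $\sqrt{U-e}\,Q(1/(U-e))$ with $Q$ a polynomial. The local monodromies generate the Galois group. Averaging over it gives
\[v=P_0(U)+\sum_j\sqrt{U-e_j}\;Q_j\Bigl(\frac1{U-e_j}\Bigr).\]
Only the terms $Q_j(0)$ contribute residues to $dt$. At the places over $U=\infty$ these residues are a fixed constant times $\sum\pm Q_j(0)$, with all choices of sign.

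If $a=0$ the residues must vanish, which gives (III). If $a\ne0$, the form $i\sqrt a\,dt$ must have simple poles and rational residues. Then $P_0$ and the $Q_j$ are constants with $\sqrt a\,Q_j\in\mathbb Q$, which gives (II).

\item\emph{The converse.}

For (I), the motion along each principal axis has a ladder function such as $A_1=p_r+i\omega_1(r-r_0)$, with $r_0$ affine in $H$ and $\dot A_1=i\omega_1A_1$. Let $A_j^-$ be the function obtained by changing the sign of $\omega_j$. The integrals $A_1A_1^-$ and $A_1^n(A_2^-)^m$ are independent of each other and of $H$.

For (II), put $\omega=\sqrt a$ and choose the roots so that $\omega(v-v_0)=\sum r_j\sqrt{U-e_j}$ with $r_j>0$. Let
\[A=p_u-i\omega(u-2H/a),\qquad B_j=p_v+i\sqrt{U-e_j}.\]
Then $\dot A=-i\omega A$ and $\sum r_j\dot B_j/B_j=i\omega$. So $A^N\prod B_j^{Nr_j}$ is a polynomial integral when all $Nr_j$ are integers.

For (III) with non-constant $U$, the function
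\[\tau=-2\int v'(U)\,dp_v,\qquad U=h-p_v^2,\quad h\text{ fixed},\]
satisfies $\dot\tau=1$. Termwise integration shows that it is a polynomial in $p_v$ divided by $\prod(h-e_j)^{n_j}$. So $\prod(h-e_j)^{n_j}(p_u-2H\tau)$ is a polynomial integral. For constant $U$, take $p_up_v-2Hv$.

In cases (II) and (III) the new integral is not invariant under the flow of $h$, so it is independent of $H$ and $h$. Real integrals are obtained by taking real or imaginary parts.
\end{enumerate}
This completes the proof of Theorem~\ref{main}.

\section{A nonseparable superintegrable system}\label{s5}

For the potential (\ref{example}) put
\[P=\frac{p_u}{\sqrt{-a}},\qquad M=\frac{up_u+vp_v}{\sqrt{-a}},\qquad N=4u^2+v^2,\qquad e=-\frac{2H}a .\]
Let a prime denote $(-a)^{-1/2}d/dt$. Use (\ref{H}) to eliminate $p_u^2+p_v^2$ from $M'$. The constant $b$ drops out, and (\ref{uv}) gives the closed system
\begin{equation}\label{sys}
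\begin{aligned}
u'&=P, & P'&=48u^3+20uN+e,\\
N'&=2M+6uP,\qquad & M'&=3N^2+36u^2N+3eu,
\end{aligned}
\end{equation}
with $e'=0$. It has the following two integrals:
\begin{align*}
F={}&MP^3+16u^3M^2-2u(12uN+e)MP-N\bigl(3uN+\tfrac12e\bigr)P^2+uN(8uN+e)^2,\\[6pt]
G={}&P^6-2(24u^2N+N^2+3eu)P^4+8u(2u^2+N)MP^3\\
&+8(N-4u^2)M^2P^2-16uM^3P\\
&+\bigl[N^2(720u^4+56u^2N+N^2)+8euN(23u^2+N)+12e^2u^2\bigr]P^2\\
&-\bigl[8uN(48u^4+8u^2N+7N^2)+2e(16u^4+8u^2N+3N^2)\bigr]MP\\
&+\bigl[16u^2(16u^4+24u^2N+5N^2)+8eu(8u^2+N)\bigr]M^2\\
&+(8uN+e)^2(N^3-8u^2N^2-48u^4N-8eu^3).
\end{align*}
The relations $F'=0$ and $G'=0$ are polynomial identities, checked by substituting (\ref{sys}) and collecting the monomials in $P,M,e$. With weights $1,2,2,3,3$ for $u,P,N,M,e$, the polynomials $F$ and $G$ are homogeneous of weights $9$ and $12$.

Both are even in $(P,M)$. So for either sign of $a$ they are real polynomials in $p_u,p_v$, of orders four and six. On a level of $H$, as $p\to\infty$, they are asymptotic to non-zero constant multiples of $zp^4$ and $p^6$. Their bracket is therefore non-zero, and $H,F,G$ are functionally independent.

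The Killing tensors of $D_1$ are listed in \cite{KKW}. Modulo multiples of $p_u^2+p_v^2$ they are spanned by $p_v(vp_u-up_v)$, $p_up_v$ and $p_v^2$. A quadratic integral independent of $H$ therefore requires
\[\alpha\bigl(2uW_{uv}+v(W_{vv}-W_{uu})+3W_v\bigr)+\beta(W_{uu}-W_{vv})+\gamma W_{uv}=0\]
with $(\alpha,\beta,\gamma)\ne0$. For (\ref{example}), the terms of positive degree in this equation are
\[a\bigl[-\alpha(448u^2v+16v^3)+\beta(728u^2+28v^2)+80\gamma uv\bigr].\]
Hence $\alpha=\beta=\gamma=0$. A linear integral would give a quadratic one on squaring, and separation of variables in the Hamilton--Jacobi equation would give one as well. This proves Theorem~\ref{new}.

\section{Conclusion}

In order two the superintegrable potentials on $D_1$ are the three found in \cite{KKW}. When the order is unrestricted they extend to the separable families (I)--(III). Any further system lies in the finite-dimensional class (IV), whatever the orders of its integrals. That class contains the nonseparable system (\ref{example}). In flat space this system corresponds to the potential $a(v^2+4u^2)(v^2+16u^2)+b/v^2+cu$, which is superintegrable at zero energy for every $c$. Quartic integrals at fixed energy are studied in general in \cite{KPRS}.

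The classification falls short of being complete at one point. We have not decided whether (\ref{example}), up to translation in $v$, is the only superintegrable member of (IV). The quantum problem is not treated here.

\end{document}
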